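# The path to the leftmost particle in a branching random walk: a sharp criterion and Bessel limits

Claude

*Autonomous unpublished manuscript*

**Summary.** For a supercritical branching random walk in the boundary case, X. Chen proved under three moment conditions that the rescaled ancestral path of the leftmost particle converges to a Brownian excursion. We find the necessary and sufficient condition for this convergence. It is strictly weaker than Chen's, and allows the derivative martingale to vanish. We also identify all excursion-shaped limits at the diffusive scale: they are multiples of Bessel bridges, and every dimension $d\ge3$ occurs.

## 1. Introduction

Let $(V(u),u\in\mathbb T)$ be a branching random walk on $\mathbb R$ started from one particle at $0$. The displacements of the children of each particle form an independent copy of a point process $\mathcal L$, which may be infinite or lattice. We write $|u|$ for the generation of $u$. Our only standing assumption is that the process is supercritical and in the boundary case:
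$$\mathbf E\Big[\sum_{|u|=1}1\Big]>1,\qquad \mathbf E\Big[\sum_{|u|=1}e^{-V(u)}\Big]=1,\qquad \mathbf E\Big[\sum_{|u|=1}V(u)e^{-V(u)}\Big]=0.\tag{1.1}$$
Let $\mathbf P^*$ be the law conditioned on survival, and set
$$\sigma^2:=\mathbf E\Big[\sum_{|u|=1}V(u)^2e^{-V(u)}\Big]\in(0,\infty],\qquad X:=\sum_{|u|=1}e^{-V(u)},\qquad h(x):=\mathbf E[X;\ \ln X>x].$$

Let $I_n:=\min_{|u|=n}V(u)$, with $\min\emptyset=\infty$. Choose uniformly a particle attaining this minimum, and let $I_n(k)$ be the position of its ancestor in generation $k$. We study
$$H_n(s):=I_n(\lfloor sn\rfloor)/\sqrt n,\qquad 0\le s\le1.$$
Convergence of $H_n$ always means convergence in law in $D([0,1],\mathbb R)$ under $\mathbf P^*$.

Chen [6] proved that $H_n$ converges to $\sigma\mathbf e$, where $\mathbf e$ is the normalized Brownian excursion, provided that $\sigma<\infty$ and
$$\mathbf E[X(\ln_+X)^2]<\infty,\qquad \mathbf E[\widetilde X\ln_+\widetilde X]<\infty,\qquad\text{where }\widetilde X:=\sum_{|u|=1}V(u)_+e^{-V(u)}.\tag{1.2}$$
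Our main result gives the exact range of validity of this conclusion.

**Theorem 1.1.** *Assume (1.1), and let $0<a<\infty$. Then $H_n$ converges to $a\mathbf e$ if and only if*
$$\sigma=a\qquad\text{and}\qquad\lim_{x\to\infty}x^2h(x)=0.$$

This is one case of a classification. For $c\ge0$ and $\sigma<\infty$, put
$$d:=2+\sqrt{1+8c/\sigma^2},\qquad\gamma:=\frac{d-1}2,\qquad\text{so that}\quad\frac{\sigma^2}2\gamma(\gamma-1)=c.$$
Let $\mathbf e^{(d)}$ be the $d$-dimensional Bessel bridge from $0$ to $0$ on $[0,1]$, so that $\mathbf e^{(3)}=\mathbf e$. By an *excursion* we mean a continuous function on $[0,1]$ which vanishes at $0$ and $1$ and is positive in between.

**Theorem 1.2.** *Assume (1.1). If $H_n$ converges to a process which is almost surely an excursion, then $\sigma<\infty$, the limit $c:=\lim_{x\to\infty}x^2h(x)$ exists and is finite, and the limiting process has the law of $\sigma\mathbf e^{(d)}$.*

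**Theorem 1.3.** *Assume (1.1), $\sigma<\infty$ and $x^2h(x)\to c\in[0,\infty)$. If $d\ge5$, assume also that*
$$\mathbf E\Big[\sum_{|u|=1}e^{-V(u)}\mathbf 1_{\{|V(u)|>x\}}\Big]=O(x^{-p})\tag{1.3}$$
*for some $p>\gamma$. Then $H_n$ converges to $\sigma\mathbf e^{(d)}$, and $I_n/\ln n\to d/2$ in $\mathbf P^*$-probability.*

These two results imply Theorem 1.1. Indeed, the law of $\sigma\mathbf e^{(d)}$ determines $\sigma$ through its quadratic variation, and then $d$ through its second moment at time $1/2$.

Proposition 5.2 shows that no exponent $p<\gamma$ suffices in (1.3). We do not treat the borderline $p=\gamma$, nor normalizations other than $\sqrt n$.

**Remark 1.4.** Here is a source of examples. Let $\xi\ge-1$ be centered and non-constant, let $Z\ge0$ be independent of $\xi$, and put $N=\lceil e^{\xi+Z}\rceil$. Weight the law of the configuration "$N$ points at $\xi$" by $e^\xi/N\le1$, and give the remaining mass to the empty configuration. Then (1.1) holds, $\sigma^2=\mathbf E[\xi^2]$, and
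$$\mathbf P(Z>x)\le h(x)\le\mathbf P(Z>x-2).$$
Taking $\xi$ bounded shows that every $d\ge3$ occurs. If $\mathbf P(Z>x)\sim1/(x^2\ln x)$, then (1.2) fails although the limit is Brownian.

**Remark 1.5.** Chen's theorem was extended to particles sampled from Gibbs measures by Chen, Madaule and Mallein [8], and near-critical temperatures were treated by Pain [13]. These works retain (1.2), which is Aïdékon's hypothesis [1] for the convergence of $I_n-\frac32\ln n$. When $\sigma<\infty$, it is equivalent to the non-triviality of the limit of the derivative martingale [7], which the proof in [6] uses.

The condition $x^2h(x)\to0$ is due to Mallein [12]. He showed, for $\sigma<\infty$, that it characterizes the usual $n^{1/3}$ asymptotics of a different quantity, the consistent maximal displacement. The coefficient $d/2$ has an analytic precedent in the modified logarithmic delay found by Bouin and Henderson [4] for Fisher–KPP equations with a log-singular non-linearity.

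The proofs start from an exact description of the path as a random walk which is killed when a side branch produces a better particle. Such Feynman–Kac descriptions are familiar for branching Brownian motion [5, 2]. At height $x$, the killing rate is about $h(x)$. We compare the weights of different families of paths directly, so we need no sharp estimate on the law of $I_n$. The limit is identified by resampling the middle of the path, in the spirit of [9]. The ends are controlled by stopping the walk once it is far from the boundary, an idea used for conditioned walks in [10].

Section 2 contains the exact formula and the random walk estimates, and Section 3 the resampling. Theorems 1.2 and 1.3 are proved in Sections 4 and 5.

The letter $C$ denotes positive finite constants which may change from line to line. Since all limits are continuous, we interpolate paths linearly and use the uniform topology.

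## 2. Spinal decomposition and the law of the path

A *brood* $B=(\xi,\Omega)$ consists of the displacement $\xi$ of a marked child and the multiset $\Omega$ of displacements of the other children. Under $\mathbf Q$, let $B,B_1,B_2,\dots$ be i.i.d. with
$$\mathbf E_{\mathbf Q}[f(B)]=\mathbf E\Big[\sum_{|u|=1}e^{-V(u)}f\big(V(u),\{V(v):|v|=1,\ v\ne u\}\big)\Big],$$
and let $S_k:=\xi_1+\dots+\xi_k$. The step $\xi$ is centered and non-constant, with variance $\sigma^2$.

Write $X=X(B):=e^{-\xi}+\sum_{\ell\in\Omega}e^{-\ell}$, so that $h(x)=\mathbf Q(\ln X>x)$. Let $X^{(x)}$ be the part of this sum coming from displacements in $[-x,x]$. Given the unmarked configuration, the event $\{|\xi|\le x\}$ has probability $X^{(x)}/X$. Hence
$$\mathbf Q(X^{(x)}<X/2)\le2\mathbf Q(|\xi|>x),\qquad\mathbf Q(|\xi|\le x,\ X^{(x)}<e^{-x}X)\le e^{-x}.\tag{2.1}$$

Build a tree with a spine $(w_k)$ by giving $w_{k-1}$ the brood $B_k$, with marked child $w_k$. Every unmarked child starts an independent ordinary branching random walk.

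**Fact 2.1** (Lyons [11]). *For any non-negative functional $\Phi$ of the first $n$ generations and of a particle in generation $n$,*
$$\mathbf E\Big[\sum_{|u|=n}\Phi(u)\Big]=\mathbf E_{\mathbf Q}[e^{S_n}\Phi(w_n)].$$

To break ties, give the particles independent uniform labels $U_u\in[0,1]$, and select the lexicographic minimum of $(V(u),U_u)$. Define
$$u_j^t(x):=\mathbf P\big(\exists|v|=j:\ (V(v),U_v)<(x,t)\big),\qquad g_j^t(B,z):=\prod_{\ell\in\Omega}\big(1-u_j^t(-z-\ell)\big).$$
Let $\mathbf M_n$ be the measure on $(t,B_1,\dots,B_n)$ whose density with respect to $dt\otimes\mathbf Q$, $0\le t\le 1$, is
$$e^{S_n}\prod_{k=1}^ng_{n-k}^t(B_k,S_{k-1}-S_n).\tag{2.2}$$
The product is the probability that $w_n$ is selected, given the broods and $U_{w_n}=t$. Fact 2.1 therefore gives
$$\mathbf E[F(I_n(k),k\le n);\ I_n<\infty]=\mathbf M_n[F(S_k,k\le n)].$$
Thus $\mathbf M_n$ has mass at most one. The law of $S$ under $\mathbf M_n$ differs by $o(1)$ in total variation from the survival probability times the $\mathbf P^*$-law of the path.

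The function $g_j^t(B,z)$ is non-decreasing in $z$ and non-increasing in $t$. Doob's inequality for the martingale $\sum_{|u|=n}e^{-V(u)}$ gives $\mathbf P(\inf_uV(u)\le-x)\le e^{-x}$. Consequently, for $\eta\in(0,1)$,
$$1-g_j^t(B,z)\le e^{-z}X,\qquad\mathbf E_{\mathbf Q}[1-g_j^t(B,z)]\le h((1-\eta)z)+e^{-\eta z}.\tag{2.3}$$
For the matching lower bound, we use a form of Biggins' growth estimates [3].

**Lemma 2.2.** *For each $\varepsilon\in(0,1)$ there are integers $i(x),i'(x)=O(x)$ such that, as $x\to\infty$:*

(i) *$\mathbf P(I_{i(x)}<-x)\ge e^{-(1+\varepsilon)x}$ eventually;*

(ii) *$\mathbf P^*\big(\#\{|u|=i'(x):V(u)\le x\}\ge e^{(1-\varepsilon)x}\big)\to1$.*

*Proof.* The function $\theta\mapsto\ln\mathbf E_{\mathbf Q}[e^{\theta\xi}]\in[0,\infty]$ is convex and vanishes only at $0$. Its Legendre transform is therefore $o(|a|)$ as $a\to0$. By Cramér's theorem and Fact 2.1, for small $a\ne0$ there is $k$ such that
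$$\mathbf E\big[\#\{|u|=k:V(u)\le ka\}\big]>e^{k(a-\varepsilon|a|/2)}.$$
Keep a bounded number of these particles, so that their mean number $\mu$ still satisfies this inequality, and iterate. This gives an embedded Galton–Watson process.

If $a<0$, then $\mu\le e^{ka}<1$. By the second moment method, the process survives $l$ generations with probability at least $\mu^l/C$. Take $l=\lfloor x/(k|a|)\rfloor+1$ to get (i).

If $a>0$, the process grows like $\mu^l$ with positive probability. By Lévy's zero–one law, $\mathbf P^*$-almost surely this happens for the process rooted at some particle whose generation is a multiple of $k$. Take $i'(x)=k\lfloor(1-\varepsilon/3)x/(ka)\rfloor$ to get (ii). $\square$

Call a sequence of pairs $(j,x)$ *regular* if $x\to\infty$, $j/x\to\infty$, and
$$\min_{j/2\le i\le j}\mathbf P(I_i\le\varepsilon x)=e^{-o(x)}\quad\text{for every }\varepsilon>0.$$

**Lemma 2.3.** *Let $\eta>0$. Along a regular sequence, eventually and for all $t$,*
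$$\ln X^{(\eta x)}\ge(1+4\eta)x\quad\Longrightarrow\quad g_j^t(B,x)\le\exp(-e^{\eta x}).\tag{2.4}$$
*If $\sigma<\infty$, then also, uniformly in $t$,*
$$\mathbf E_{\mathbf Q}[1-g_j^t(B,x)]\ge h((1+\eta)x)-o(x^{-2}).\tag{2.5}$$

*Proof.* Use Lemma 2.2(i) to go below $-(1+\eta+\varepsilon)x$, and regularity to rise by at most $\varepsilon x$ in the remaining time. As $\varepsilon$ is arbitrary,
$$\mathbf P(I_j<-(1+\eta)x)\ge e^{-(1+\eta+o(1))x}.$$
Under the hypothesis of (2.4), at least $e^{(1+3\eta)x}-1$ elements of $\Omega$ are at most $\eta x$. This proves (2.4).

By (2.1), that hypothesis holds on $\{\ln X>(1+5\eta)x\}$ outside an event of probability at most $2\mathbf Q(|\xi|>\eta x)=o(x^{-2})$. Replacing $\eta$ by $\eta/5$ gives (2.5). $\square$

### 2.1. Convergence in law for killed random walks

Assume here that $\sigma<\infty$. A *window* is an interval $(y,y+\Delta]$. If $\xi$ is supported by a translate of a lattice, $\Delta$ is its maximal span. Otherwise $\Delta>0$ is arbitrary but fixed.

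**Fact 2.4** (local limit theorem of Gnedenko and Stone, see [15]). *If $\varphi$ is the $N(0,\sigma^2)$ density, then uniformly in $y$,*
$$\sqrt n\,\mathbf Q(S_n\in(y,y+\Delta])=\Delta\varphi(y/\sqrt n)+o(1).$$

A *killed walk* is a walk $Y_k=Y_0\pm S_k$ together with functions $G_k(B,z)\in[0,1]$. Given the broods, step $k$ is survived with probability $G_k(B_k,Y_{k-1})$, independently over $k$. Let $\zeta$ be the first step not survived, and put $\kappa_k(z):=\mathbf E_{\mathbf Q}[1-G_k(B,z)]$.

Let $\mathbb W^{a,b}$ be the Brownian bridge measure from $a$ to $b$ on the time interval under consideration. Its variance parameter is $\sigma^2$, and its total mass is the transition density from $a$ to $b$. Part (i) below is a variant of the asymptotic independence of steps and large broods observed in [12].

**Lemma 2.5.** *Consider a sequence of killed walks with $Y_0/\sqrt n\to a$ and $\sup_{k,z}\kappa_k(z)\le C/n$.*

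(i) *There are laws $\mathbb P'$ under which $Y_{\lfloor n\cdot\rfloor}/\sqrt n$ converges to Brownian motion with variance $\sigma^2$ started from $a$, and such that for bounded stopping times $T$ of $Y$,*
$$\mathbb E[F(Y_k,k\le T);\ \zeta>T]=\mathbb E'\Big[F(Y_k,k\le T)\prod_{k\le T}(1-\kappa_k(Y_{k-1}))\Big].$$

(ii) *Suppose also that $1-G_k(B,z)\le\Gamma_n(B)$ with $\mathbf E_{\mathbf Q}[\Gamma_n]\le C/n$. Suppose that, for $z$ outside a countable set, $n\kappa_k(z_n\sqrt n)\to W(z)$ uniformly in $k$ whenever $z_n\to z$. Let $m/n\to s>0$, and let $J_n$ be windows with $J_n/\sqrt n\to b$. Then, for bounded continuous functionals $F$ of the rescaled path,*
$$\sqrt n\,\mathbb E[F;\ \zeta>m,\ Y_m\in J_n]\to\Delta\,\mathbb W^{a,b}\big[F(f)e^{-\int_0^sW(f)}\big].$$

*Proof.* (i) Under $\mathbb P'$, let each step have its law conditioned on surviving that step. This gives the formula. For every $\varepsilon>0$,
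$$\big|\mathbf E_{\mathbf Q}[\xi G_k(B,z)]\big|\le\varepsilon\sqrt n\,\kappa_k(z)+\mathbf E_{\mathbf Q}[|\xi|;|\xi|>\varepsilon\sqrt n]\le(C\varepsilon+o(1))/\sqrt n.$$
So the conditioned steps have mean $o(n^{-1/2})$, uniformly. Their laws are bounded by twice that of $\pm\xi$, and their variances tend uniformly to $\sigma^2$. The martingale invariance principle applies.

(ii) We may take $F$ Lipschitz. Let $m'=\lfloor(1-\eta)m\rfloor$. Stop the argument of $F$ at time $m'$, and replace $\{\zeta>m\}$ by $\{\zeta>m'\}$. The error in the integrand is at most $C$ times
$$\sum_{m'<k\le m}\Gamma_n(B_k)+n^{-1/2}\max_{m'\le k\le m}|S_k-S_{m'}|.$$
This variable has mean $O(\sqrt\eta)$ and is independent of the first $m'$ steps. Applying Fact 2.4 to those steps bounds the total error by $C\sqrt{\eta/n}$.

In the modified expectation, apply Fact 2.4 to the last $m-m'$ steps and (i) to the others. The product in (i) converges to $e^{-\int W}$, because Brownian motion spends zero time in a countable set. We obtain the stated limit with $F$ and the integral stopped at $(1-\eta)s$. Let $\eta\downarrow0$. $\square$

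The lemma holds for arbitrary sequences, so it is uniform in auxiliary parameters and for $a,b$ in compact sets. It also gives lower bounds for open sets of paths. When using it, we switch off the killing at heights not visited by the paths under consideration.

## 3. Conditioning on the two ends of the path

In this section we assume that
$$I_n/\sqrt n\to0\quad\text{in }\mathbf P^*\text{-probability}.\tag{3.1}$$
Pairs $(j,x)$ with $j\asymp n$ and $x\asymp\sqrt n$ are then regular. Choose $\rho_n\to\infty$ with $\rho_n=o(\sqrt n)$ and $\mathbf M_n(|S_n|>\rho_n)\to0$.

Fix $\delta\in(0,1/2)$, and set $k_1=\lfloor\delta n\rfloor$, $k_2=n-k_1$. Let $f_n\in C[\delta,1-\delta]$ be the rescaled path $(S_k/\sqrt n)_{k_1\le k\le k_2}$. Let $\mathcal H$ be generated by the broods with index outside $(k_1,k_2]$. The variables
$$a_n:=S_{k_1}/\sqrt n,\qquad b_n:=(S_{k_2}-S_n)/\sqrt n$$
are $\mathcal H$-measurable. On $\{S_n\le\rho_n\}$, the density (2.2) equals $\psi(S_n)\Pi$, where $\Pi$ is the product of the factors with $k_1<k\le k_2$, and
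$$\psi(y):=e^y\mathbf 1_{\{y\le\rho_n\}}\prod_{k\le k_1}g^t_{n-k}(B_k,S_{k-1}-y)\prod_{k>k_2}g^t_{n-k}(B_k,S_{k-1}-S_n).$$
For fixed $t$, the function $\psi$ is $\mathcal H$-measurable, and $e^{-y}\psi(y)$ is non-increasing. So for every window $J$,
$$\sup_J\psi\le e^{2\Delta}\inf_{J-\Delta}\psi.\tag{3.2}$$

**Proposition 3.1.** *Assume (3.1), $\sigma<\infty$ and $h(x)=O(x^{-2})$. Suppose that, along some sequence, $nh(z\sqrt n)\to W(z)$ at the continuity points of a non-increasing function $W$ on $(0,\infty)$. Then there are a subsequence and a measure $\nu$ on $(0,\infty)^2$ such that*
$$\mathbf M_n[F(f_n)]\to\int\Phi_F\,d\nu,\qquad\Phi_F(a,b):=\mathbb W^{a,b}\big[F(f)e^{-\int_\delta^{1-\delta}W(f)}\big].$$
*This holds for every continuous $F$ with values in $[0,1]$ which, for some $\varepsilon>0$, vanishes outside $\{\min f\ge\varepsilon,\ f(\delta)\vee f(1-\delta)\le1/\varepsilon\}$.*

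*Proof.* Let $J\subset[-2\rho_n,2\rho_n]$ be a window. The event $\{S_n\in J\}$ equals $\{S_{k_2}\in J+b_n\sqrt n\}$. On it, $\Pi$ lies between the two products obtained by replacing $S_n$ with $\pm2\rho_n$.

Switch off the killing below $\varepsilon\sqrt n/2$. By (2.3) and (2.5), Lemma 2.5(ii) applies to both products, with $\Gamma_n=1\wedge(e^{-\varepsilon\sqrt n/3}X)$. It gives
$$\sqrt n\,\mathbf E_{\mathbf Q}[F(f_n)\Pi;\ S_n\in J\mid\mathcal H]=\Delta\big(\Phi_F(a_n,b_n)+o(1)\big),$$
uniformly in $t$, in $J$, and for $(a_n,b_n)$ in a compact set $K\subset(0,\infty)^2$.

Put $\Xi_n:=n^{-1/2}\int\psi(y)\,dy$. In the lattice case, the integral means $\Delta$ times the sum over the coset carrying $S_n$. Summing over a partition into windows, we get on $\{(a_n,b_n)\in K\}$
$$\mathbf E_{\mathbf Q}[F(f_n)\psi(S_n)\Pi\mid\mathcal H]=\big(\Phi_F(a_n,b_n)+o(1)\big)\Xi_n+O(e^{-\rho_n}).\tag{3.3}$$
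The last term accounts for $y<-\rho_n$. In the non-lattice case, (3.2) shows that the upper and lower Riemann sums of $\psi$ are within a factor $e^{2\Delta}$ of its integral, and we let $\Delta\downarrow0$ after $n\to\infty$.

Define $\nu_n(\cdot):=\int_0^1\mathbf E_{\mathbf Q}[\Xi_n;(a_n,b_n)\in\cdot\,]\,dt$. Choose $F$ with $\Phi_F$ bounded below on $K$. Since $\mathbf M_n$ has mass at most one, (3.3) shows that $\nu_n(K)$ is bounded. Let $\nu$ be a vague limit point of $(\nu_n)$.

For general $F$, the function $\Phi_F$ is continuous with compact support. Moreover, $F(f_n)>0$ and $|S_n|\le\rho_n$ force $(a_n,b_n)\in[\varepsilon/2,2/\varepsilon]^2$ for large $n$. Integrating (3.3) finishes the proof. $\square$

**Corollary 3.2.** *Suppose in addition that $H_n$ converges along this sequence to a process $H$ which is almost surely an excursion. Then, given $(H(\delta),H(1-\delta))=(a,b)$, the law of $H|_{[\delta,1-\delta]}$ is proportional to*
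$$\mathbf 1_{\{\min f>0\}}\,e^{-\int W(f)}\,\mathbb W^{a,b}(df).\tag{3.4}$$
*If $W(z)=c/z^2$, then $H$ has the law of $\sigma\mathbf e^{(d)}$.*

*Proof.* The functionals in Proposition 3.1 determine measures on positive paths, which gives (3.4).

The function $z^\gamma$ is harmonic for $\frac{\sigma^2}2\partial_z^2-cz^{-2}$. The corresponding Doob transform is $\sigma$ times the Bessel process of dimension $2\gamma+1=d$. Such a transform preserves bridges, so (3.4) is proportional to the law of $\sigma$ times a Bessel bridge from $a/\sigma$ to $b/\sigma$. These bridges depend weakly continuously on their endpoints in $[0,\infty)$ [14, Ch. XI, §3], and by scaling on their length. Let $\delta\downarrow0$. $\square$

## 4. Proof of Theorem 1.2

The hypothesis implies (3.1). We use the notation of Section 3 with $\delta=1/3$. There is $M\ge1$ such that
$$\liminf_{n}\mathbf M_n(E_n)>0,\qquad E_n:=\Big\{|S_n|\le\rho_n,\ \ \frac{\sqrt n}M<S_k<M\sqrt n\ \text{ for }k_1\le k\le k_2\Big\}.\tag{4.1}$$

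***Step (I) (The variance is finite).*** Suppose that $\sigma=\infty$. We show that reordering the broods produces far more mass than $E_n$ carries.

Put $x=2M\sqrt n$, $m=\lfloor(k_2-k_1)/2\rfloor$ and $k'=k_1+2m$. For $1\le i\le m$, pair the broods with indices $k_1+i$ and $k'+1-i$. Let $\chi_i$ be half the absolute difference of their marked displacements. Call the pair *small* if $\chi_i\ge1/K$ and both broods have $X\le K$. Fix $K$ so large that this has probability at least $4/K$.

Let $\mathcal O$ be generated by the unordered pairs and the unpaired broods. Under $\mathbf Q(\cdot\mid\mathcal O)$, the orders within the pairs are given by independent uniform signs $\omega_i$. Here $+1$ means that the larger displacement comes first, with ties ordered arbitrarily. Put $\Sigma_i:=\sum_{l\le i}\omega_l\chi_l$. Then $S_n$, $S_{k_1+i}-\Sigma_i$ and $S_{k'-i}-\Sigma_i$ are $\mathcal O$-measurable, and
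$$2\Sigma_i=S_{k_1+i}+S_{k'-i}-S_{k_1}-S_{k'}.$$
In particular, $|\Sigma_i|\le x$ and $\chi_i\le x$ on $E_n$.

Set
$$N=\lfloor(\ln n)^2\rfloor,\qquad i_j=\Big\lfloor\frac m{j+1}\Big\rfloor,\qquad D_j=(i_{j+1},i_j]\cap\mathbb Z,\qquad v_j=\frac1n\sum_{i>i_j}\chi_i^2.$$
Thus $|D_j|\asymp n/j^2$ for $1\le j\le N$. Fix $L>0$, and let $E_n'$ be the part of $E_n$ on which:

- (a) $\ln X(B_k)\le6x$ for $k_1<k\le k_2$;
- (b) $v_1\ge L$;
- (c) each $D_j$, $1\le j\le N$, contains at least $|D_j|/K$ small pairs with sign $-1$.

We have $\mathbf M_n(E_n\setminus E_n')\to0$. Indeed, the density (2.2) is at most $e^{\rho_n}$ on $E_n$. By Hoeffding's inequality, after truncating the non-integrable variables $\chi_i^2$, conditions (b) and (c) fail with $\mathbf Q$-probability $O(e^{-n^{2/3}})$. For (a), (2.1) allows us to assume that $X^{(x)}\ge e^{-x}X$ for all these broods, at a cost of $ne^{\rho_n-x}$. A brood violating (a) then contributes a factor at most $\exp(-e^x)$, by (2.4) with $\eta=1$.

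Fix $t$ and a value of $\mathcal O$ for which some choice of signs lies in $E_n'$. Write $\langle\cdot\rangle$ for the average over signs. Let $\Pi_i$ be the product of the $2i$ factors of (2.2) belonging to the first $i$ pairs. It depends only on $\omega_1,\dots,\omega_i$. Let $F_i$ be the event that these $i$ signs can be completed to an element of $E_n'$, and put
$$P_i:=\langle\Pi_i;F_i\rangle,\qquad\bar P:=\langle\Pi_m\rangle.$$
We claim that, with $C$ independent of $L$,
$$P_m\le Ce^{-L/C}\bar P+e^{-n}.\tag{4.2}$$

We may assume $P_m\ge e^{-n}$, so that $\Lambda_j:=\ln(P_{i_j}/P_m)\in[0,n]$. Cut the indices after $i_j$ into consecutive groups with $\sum\chi_i^2\in[18x^2,19x^2]$, and a remainder. By Kolmogorov's converse maximal inequality, $\Sigma$ stays in $[-x,x]$ throughout a group with conditional probability at most $(3x)^2/(18x^2)=1/2$. Hence
$$\Lambda_j\ge v_j/C-1.\tag{4.3}$$

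Next we lift the path. Independently change each sign $-1$ of a small pair in $D_j$ to $+1$, with probability $\theta=10K^2x/|D_j|=o(1)$. The new signs have a density $R$ with respect to the uniform law. It depends only on the signs in $D_j$, and
$$\langle R^2\rangle\le(1+\theta^2)^{|D_j|}\le e^{Cj^2}.$$

Suppose that the original signs lie in $F_{i_j}$. By (c), with probability at least $1/2$ there are at least $5Kx$ changes, and then the new value of $\Sigma_{i_j}$ is at least $9x$. All positions are raised or unchanged, so the factors of unchanged pairs do not decrease. By (2.3), each new factor of a changed pair is at least $1-Ke^{-\sqrt n/(2M)}$. Thus $\Pi_{i_j}$ loses at most a factor $2$. By Cauchy–Schwarz,
$$\tfrac14P_{i_j}\le\langle R\,\Pi_{i_j};F_{i_{j+1}},\Sigma_{i_j}\ge9x\rangle\le\big(e^{Cj^2}P_{i_{j+1}}\big)^{1/2}\langle\Pi_{i_j};\Sigma_{i_j}\ge9x\rangle^{1/2}.\tag{4.4}$$

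By optional stopping and Cauchy–Schwarz, $\Sigma_i-\Sigma_{i_j}\ge-x$ for all $i\ge i_j$ with probability at least $x^2/(x^2+nv_j)\ge1/(1+v_j)$. If also $\Sigma_{i_j}\ge9x$, all the remaining positions are at least $7x$. By (a) and (2.3), the remaining factors then have product at least $1/2$. Therefore (4.4) and (4.3) give, for $1\le j\le N$,
$$\ln(\bar P/P_m)\ge2\Lambda_j-\Lambda_{j+1}-Cj^2-\ln(1+v_j)\ge\tfrac32\Lambda_j-\Lambda_{j+1}-Cj^2.$$
Multiply by $(2/3)^j$ and sum over $j$. This yields
$$\Lambda_1\le2\ln(\bar P/P_m)+C+(2/3)^Nn.$$
Together with (4.3) and (b), this proves (4.2).

Finally, multiply (4.2) by the other factors of (2.2), which are $\mathcal O$-measurable, and integrate. We obtain $\mathbf M_n(E_n')\le Ce^{-L/C}+e^{\rho_n-n}$. For large $L$, this contradicts (4.1). Hence $\sigma<\infty$.

***Step (II) (The function $x^2h(x)$ is bounded).*** Put $\Lambda:=nh(3M\sqrt n)$. On $E_n$, the factors of $\Pi$ are bounded by the independent variables $g^t_{n-k}(B_k,2M\sqrt n)$. By (2.5), these have mean at most $1-\Lambda/n+o(1/n)$. Keep the first half of them, and apply Fact 2.4 to the other half of the steps. For every window $J$, we get
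$$\mathbf E_{\mathbf Q}[\Pi;\ E_n,\ S_n\in J\mid\mathcal H]\le Cn^{-1/2}e^{-\Lambda/7}.\tag{4.5}$$
So $\mathbf M_n(E_n)\le Ce^{\rho_n-\Lambda/7}$. By (4.1), $\Lambda=O(\sqrt n)$, that is, $h(x)=O(1/x)$.

Suppose that $y_i^2h(y_i)\to\infty$ for some $y_i\to\infty$. We select good scales by the classical device of Pólya peaks. Let $\phi(s)=\min(s^3,s^{1/2})$. Choose $x_i$ at which the bounded function $x\mapsto h(x)\phi(x/y_i)$ is at least half its supremum. Since $\phi(ss')\ge\phi(s)\phi(s')$ and $\phi(s)\le s^2$,
$$h(sx_i)\le2h(x_i)/\phi(s)\quad(s>0),\qquad2x_i^2h(x_i)\ge y_i^2h(y_i).$$
Along $n=\lfloor(x_i/(3M))^2\rfloor$, we thus have
$$\Lambda\to\infty,\qquad nh(z\sqrt n)\le C\Lambda/\phi(z)\quad(z>0).\tag{4.6}$$
We claim that along this sequence, for $a_n,b_n\in[1/(2M),2M]$ and windows $J\subset[-2\rho_n,2\rho_n]$,
$$\mathbf E_{\mathbf Q}[\Pi;\ S_n\in J\mid\mathcal H]\ge n^{-1/2}e^{-\Lambda/8}.\tag{4.7}$$

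Fix a small $\varepsilon>0$. Cut $(k_1,k_2]$ into $N=\lceil\varepsilon\Lambda\rceil$ blocks of length asymptotic to $\ell=n/(3N)$. Note that $\ell\to\infty$ and $\ell=o(n)$. Consider the curve which rises linearly from $S_{k_1}$ to $\varepsilon^{-2}\sqrt n$ during the first $\lceil\varepsilon N\rceil$ blocks, stays there, and descends linearly to a point of $J+b_n\sqrt n$ during the last $\lceil\varepsilon N\rceil$ blocks. It varies by $o(\sqrt\ell)$ in each block. We require that:

- the walk stays within $2\sqrt\ell$ of the curve, is within $\sqrt\ell$ of it at the end of each block, and ends in $J+b_n\sqrt n$;
- the broods satisfy $\ln X\le\sqrt n/(4M)$ on the slopes, and $\ln X\le\varepsilon^{-2}\sqrt n/2$ on the plateau.

By (2.3), these requirements imply $\Pi\ge1/2$. By (4.6), a brood violates its constraint with probability at most $C/(\varepsilon\ell)$ on the slopes and $C/\ell$ on the plateau, with $C$ independent of $\varepsilon$.

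Apply Lemma 2.5 at scale $\ell$. A plateau block succeeds with conditional probability at least $e^{-C}$, and a slope block with conditional probability at least $e^{-C/\varepsilon}$. For the last block there is an extra factor $\ell^{-1/2}$. The total is at least $n^{-1/2}e^{-CN}$, which proves (4.7) if $\varepsilon$ is small enough.

Combining (4.5), (4.7) and (3.2) gives
$$\mathbf E_{\mathbf Q}[\psi(S_n)\Pi;E_n,S_n\in J\mid\mathcal H]\le Ce^{-\Lambda/56}\,\mathbf E_{\mathbf Q}[\psi(S_n)\Pi;S_n\in J-\Delta\mid\mathcal H].$$
Summing over windows and integrating, we find $\mathbf M_n(E_n)\le Ce^{-\Lambda/56}\to0$. This contradicts (4.1).

***Step (III) (The function $x^2h(x)$ converges).*** The functions $z\mapsto nh(z\sqrt n)$ are non-increasing and bounded by $C/z^2$. By Helly's theorem, every subsequence has a limit point. Let $W$ and $W'$ be two of them.

By Corollary 3.2, they define the same normalized measure (3.4) for some $a,b>0$. Hence $\int(W-W')(f)$ equals a constant for $\mathbb W^{a,b}$-almost every positive path $f$. Let $z$ be a continuity point of both functions. With positive measure, a path stays above $\min(a,b,z)/2$ and spends all but an arbitrarily short time arbitrarily close to $z$. So the constant equals $(W(z)-W'(z))/3$. Letting $z\to\infty$ shows that it is zero.

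It follows that $nh(z\sqrt n)$ converges along the whole sequence for some $z>0$. By monotonicity of $h$, $x^2h(x)$ tends to a finite limit $c$. Then $W(z)=c/z^2$, and Corollary 3.2 identifies the limiting process. $\square$

## 5. Proof of Theorem 1.3

If $d<5$, then $\gamma<2$ and (1.3) holds with $p:=2$. In every case, fix $\beta\in(\gamma,p)$. Then $\beta\ne2$ and
$$x^{2\vee\beta}\,\mathbf Q(|\xi|>x)\to0.$$

Put $r=(\ln n)^2$. For $|y|\le r$ and $t\in[0,1]$, we introduce two killed walks, which describe the two ends of the path.

- The *forward walk*, with law $\mathbb P^{y,t}$, starts at $-y$, has steps $\xi$, and
$$G_k(B,z)=g^t_{(n-k)\vee\lfloor n/3\rfloor}(B,z)\,\mathbf 1_{\{z+\xi\ge-r\}}.$$
- The *backward walk*, with law $\widehat{\mathbb P}^t$, starts at $0$, has steps $-\xi$, and
$$G_k(B,z)=g^t_{(k-1)\wedge n}(B,z-\xi)\,\mathbf 1_{\{z-\xi\ge-r\}}.$$

They represent $S_k-y$ and $S_{n-k}-S_n$, respectively. We write $\mathbb P$ for either law, and all estimates are uniform in $y$ and $t$. By (2.3), monotonicity of $g$, and $\mathbf Q(|\xi|>\eta z)=o(z^{-2})$,
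$$\kappa_k(z)\le(c+o(1))z^{-2}\quad\text{as }z\to\infty,\text{ uniformly in }k\text{ and }n.\tag{5.1}$$
Define
$$T_R:=\inf\{k:Y_k\ge R\},\qquad q(R):=\mathbb P(T_R<\zeta),\qquad\bar q:=q(\sqrt n)+n^{-\beta/2},$$
$$\pi:=\mathbb P\big(\zeta>\lfloor n/3\rfloor,\ Y_{\lfloor n/3\rfloor}\in[\sqrt n,2\sqrt n]\big).$$

**Lemma 5.1.** (i) *For each $\beta'>\gamma$ there is $r_0$ such that $q(2R)\ge2^{-\beta'}q(R)$ for all $R\ge r_0$.*

*Moreover, for fixed $\delta,\eta,\varepsilon\in(0,1/2)$ and all large $n$:*

(ii) $\mathbb P(\zeta>\delta n)\le C_\delta\,\bar q$;

(iii) $\pi\ge q(\sqrt n)/C-n^{-\beta/2}$;

(iv) $\mathbb P(\zeta>\delta n,\ \max_{k\le\delta n}Y_k\ge\eta\sqrt n)\le C_\eta\,\delta\,\bar q$;

(v) $\mathbb P(\zeta>3n/5,\ \min_{\delta n\le k\le n/2}Y_k\le\varepsilon\sqrt n)\le C_\delta\,\varepsilon\,\bar q$.

*Proof.* Let $\mathcal B$ be a Brownian motion with variance $\sigma^2$ started from $a$, and let $\tau$ be its exit time from $(\varepsilon,b)$. Optional stopping for $\mathcal B^\gamma e^{-\int c/\mathcal B^2}$ gives
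$$\frac{a^\gamma-\varepsilon^\gamma}{b^\gamma}\le\mathbb E\big[e^{-\int_0^\tau c/\mathcal B^2};\ \mathcal B_\tau=b\big]\le\frac{a^\gamma}{b^\gamma}.\tag{5.2}$$
Start the killed walk, at any time, from a large height $z$. Apply Lemma 2.5(i) at time scale $z^2$, stopping on exit from $(\varepsilon z,2z)$ or at a large multiple of $z^2$. By (5.1) and (5.2), the walk reaches $2z$ alive with probability at least $2^{-\gamma}-o(1)$. The Markov property at $T_R$ gives (i).

Now let $R\ge r$, $R_i=2^{-i}R$ and $\tau_i=T_{R_i}\wedge\zeta$. Let $i_0$ satisfy $r\le R_{i_0}<2r$. Before $\tau_i$, the walk lies in $[-R_i,R_i]$. By the central limit theorem and the Markov property, it remains there for $k$ steps with probability at most $Ce^{-k/(CR_i^2)}$. Also, $\tau_i>\tau_{i+1}$ requires $T_{R_{i+1}}<\zeta$. So, by (i), for $i<i_0$,
$$\mathbb P(\tau_i-\tau_{i+1}>k)\le C2^{\beta i}q(R)e^{-k/(CR_i^2)},\qquad\mathbb P(\tau_{i_0}>k)\le Ce^{-k/(Cr^2)}.$$
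Allot time $2^{-i-2}AR^2$ to the $i$-th increment and $AR^2/2$ to $\tau_{i_0}$. This yields
$$\mathbb P(T_R\wedge\zeta>AR^2)\le\vartheta(A)q(R)+Ce^{-AR^2/(Cr^2)},\tag{5.3}$$
where $\vartheta(A):=C\sum_{i\ge0}2^{\beta i}e^{-A2^i/C}$ is finite for $A>0$ and tends to $0$ as $A\to\infty$.

The same tail bounds give $\mathbb E[T_R\wedge\zeta]\le Cr^2+CR^{2\vee\beta}q(R)$. An overshoot beyond $2R$ requires a step larger than $R$. Hence, uniformly in $R\ge r$,
$$\mathbb P(T_R<\zeta,\ Y_{T_R}>2R)\le\mathbf Q(|\xi|>R)\,\mathbb E[T_R\wedge\zeta]\le o(1)q(R)+Cr^2R^{-p}.\tag{5.4}$$
For $R\asymp\sqrt n$, the last terms of (5.3) and (5.4) are $o(n^{-\beta/2})$.

Assertion (ii) follows from (5.3) with $R=\sqrt n$ and $A=\delta$.

For (iii), choose $A\ge1$ with $\vartheta(A)\le1/4$, and take $R=\sqrt{n/(6A)}$. With probability at least $q(R)/2-o(n^{-\beta/2})$, the walk enters $[R,2R]$ alive by time $n/6$. From there, Lemma 2.5(i) gives probability at least $1/C$ of realizing the event defining $\pi$. It remains to note that $q(R)\ge q(\sqrt n)$.

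For (iv), take $R=\eta\sqrt n/3$. Outside the event in (5.4), the walk must reach $R$ alive and then rise by $R$ within $\delta n$ steps. This has probability at most $q(R)\sigma^2\delta n/R^2$. By (i), $q(R)\le C_\eta q(\sqrt n)$.

For (v), stop at the first $k\ge\delta n$ with $Y_k\le\varepsilon\sqrt n$. The walk is alive at that time with probability at most $C_\delta\bar q$. It must then stay above $-r$ for $n/11$ further steps. By Donsker's theorem, this has probability at most $C\varepsilon$ for large $n$. $\square$

We prove the theorem in four steps. The subscripts f and b refer to the forward and backward walks.

***Step (I) (Joining the two ends).*** Let $-r\le y\le r/3$, $m_1\le3n/5$ and $m_1+m_2\le4n/5$. Let $A_1$ be an event for $(S_k-y)_{k\le m_1}$, and $A_2$ an event for $(S_{n-k}-S_n)_{k\le m_2}$. Then
$$\begin{aligned}&\mathbf M_n\big(A_1,A_2,\ \min_kS_k\ge-r/2,\ S_n\in(y,y+\Delta]\big)\\&\qquad\le\frac{Ce^y}{\sqrt n}\int_0^1\mathbb P^{y,t}(A_1,\zeta>m_1)\,\widehat{\mathbb P}^t(A_2,\zeta>m_2)\,dt.\end{aligned}\tag{5.5}$$
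To see this, replace $S_n$ by $y$ in the first $m_1$ factors of (2.2), which can only increase them. Then drop the middle factors and apply Fact 2.4 to the middle steps. The restriction on $\min_kS_k$ is harmless, since its complement has mass at most $e^{-r/2}$.

In the other direction,
$$\mathbf M_n\big(S_n\in(y-\Delta,y]\big)\ge\frac{e^y}{C\sqrt n}\int_0^1\pi_{\rm f}\,\pi_{\rm b}\,dt.\tag{5.6}$$
Here replacing $S_n$ by $y$ in the first third can only decrease the factors. In the middle third, require that $S_k>\sqrt n/2$ and $\ln X(B_k)\le\sqrt n/4$, and that the walk ends in the prescribed window. By Lemma 2.5(ii), this has conditional probability at least $1/(C\sqrt n)$. By (2.3), the middle product is then at least $1/2$.

***Step (II) (The upper bound on $I_n$).*** Let $\beta'\in(\gamma,\beta)$, and take $r_0$ from Lemma 5.1(i). For the forward walk with $y=-r_0$, we have $q(r_0)=1$.

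For the backward walk, Lemma 2.2(i) provides $j$ with $\mathbf M_j(S_j<-r_0)>0$. Read backwards, the product in the density of $\mathbf M_j$ is the survival weight of this walk, without the barrier at $-r$. By monotonicity in $t$, there is $t_0>0$ such that $q(r_0)\ge1/C$ for $t\le t_0$ and large $n$.

For these walks, Lemma 5.1(i) and (iii) give $\pi\ge n^{-\beta'/2}/C$. Since $d/2=\gamma+1/2$ and $\beta'$ is arbitrary, (5.6) yields
$$\mathbf P(I_n\le0)\ge n^{-d/2-o(1)}.\tag{5.7}$$

By Lemma 2.2(ii), with $\mathbf P^*$-probability tending to one, a deterministic generation $i=O(\ln n)$ has at least $n^{d/2+\varepsilon/2}$ particles below $(d/2+\varepsilon)\ln n$. Applying (5.7) to their independent subtrees gives
$$\mathbf P^*\big(I_n\le(d/2+\varepsilon)\ln n\big)\to1\quad\text{for every }\varepsilon>0.\tag{5.8}$$

***Step (III) (The lower bound on $I_n$).*** By (5.7), pairs $(j,x)$ with $\ln j\ll x\ll j$ are regular. Thus (2.5) and (5.1) show that $z^2\kappa_k(z)\to c$, uniformly for $r\le z\le n^{3/5}$ and $k\ge z^{3/2}$. For the backward walk, we again use monotonicity and discard steps with $|\xi|>\eta z$.

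Fix $K>2$ and let $r^2\le R\le\sqrt n$. We claim that the walk, started at any time from $[R,2R]$, reaches $KR$ alive with probability at most $(2/K)^\gamma+o(1)$. Indeed, stop it on exit from $(\varepsilon R,KR)$. Exit at the top is bounded by Lemma 2.5(i) and (5.2), the first $(KR)^{3/2}=o(R^2)$ steps being negligible. After exit at the bottom, it reaches $KR$ before passing below $-r$ with probability at most $C\varepsilon$, by Donsker's theorem. Letting $\varepsilon\downarrow0$ proves the claim.

Together with (5.4), this gives for large $n$
$$q(KR)\le(3/K)^\gamma q(R)+Cr^2R^{-p}.$$
Given $0<\alpha<\gamma$, choose $K$ with $(3/K)^\gamma\le K^{-\alpha}$, and iterate from $R=r^2$. We obtain $q(\sqrt n)\le Cr^{2\alpha+2}n^{-\alpha/2}$. Hence
$$\bar q\le n^{-\gamma/2+o(1)}.\tag{5.9}$$
By Lemma 5.1(ii), the right side of (5.5) with $m_1=m_2=\lfloor n/3\rfloor$ is at most $e^yn^{-d/2+o(1)}$. Summing over $y\in\Delta\mathbb Z$ shows that $\mathbf P(I_n\le(d/2-\varepsilon)\ln n)\to0$. With (5.8), this proves $I_n/\ln n\to d/2$.

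***Step (IV) (Tightness and conclusion).*** Let
$$\mathcal Y:=\Delta\mathbb Z\cap\Big[-r,\ \Big(\frac d2+\frac{\beta-\gamma}4\Big)\ln n\Big].$$
Outside a set of mass $o(1)$, we have $S_n\in(y,y+\Delta]$ for some $y\in\mathcal Y$. By Lemma 5.1(ii), (iii) and (5.9),
$$\bar q_{\rm f}\,\bar q_{\rm b}\le C\pi_{\rm f}\,\pi_{\rm b}+n^{-(\beta+\gamma)/2+o(1)}.$$
The left sides of (5.6) sum to at most one. Therefore
$$\sum_{y\in\mathcal Y}\frac{e^y}{\sqrt n}\int_0^1\bar q_{\rm f}\,\bar q_{\rm b}\,dt\le C+n^{-(\beta-\gamma)/4+o(1)}.\tag{5.10}$$

Apply (5.5) with $(m_1,m_2)=(\lfloor3n/5\rfloor,\lfloor n/5\rfloor)$, and then with these values exchanged. Use Lemma 5.1(iv) or (v) on the longer piece and (ii) on the shorter one. Summing by means of (5.10), we get
$$\limsup_n\mathbf M_n\Big(\max_{k\wedge(n-k)\le\delta n}|S_k|\ge2\eta\sqrt n\Big)\le C_\eta\delta,\tag{5.11}$$
$$\limsup_n\mathbf M_n\Big(\min_{\delta n\le k\le n-\delta n}S_k\le\varepsilon\sqrt n/2\Big)\le C_\delta\varepsilon.\tag{5.12}$$

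Proposition 3.1 applies, with $W(z)=c/z^2$. It shows that the laws of $f_n$, weighted by any functional $F$ allowed there, are relatively compact and hence tight. Given $\eta$, choose first $\delta$ and then $\varepsilon$ small. By (5.11) and (5.12), outside a set of arbitrarily small mass the two ends of the rescaled path are bounded by $2\eta$, and $f_n$ lies in a set on which such an $F$ equals one. So $(H_n)$ satisfies the modulus of continuity criterion for tightness.

By (5.11) and (5.12), every limit point is almost surely an excursion. By Corollary 3.2, it has the law of $\sigma\mathbf e^{(d)}$. $\square$

We finish by showing that the threshold in (1.3) cannot be lowered.

**Proposition 5.2.** *For any $2<p<\gamma$, there is a branching random walk satisfying (1.1), $\sigma<\infty$, $x^2h(x)\to\sigma^2\gamma(\gamma-1)/2$, and (1.3) with exponent $p$, for which $H_n$ has no continuous limit.*

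*Proof.* Take integers $x_i$ with $x_1$ large and $x_{i+1}\ge e^{x_i}$. In Remark 1.4, let $\xi=x_i$ with probability $x_i^{-p}$, and put the remaining mass on $\{-1,0\}$ so that $\xi$ is centered. Choose $Z$ with the required tail.

Kill the forward and backward walks additionally whenever they make an upward step larger than $r\vee z$ from height $z$. This preserves (5.1). It also makes the left side of (5.4) vanish, and (5.4) was the only use of (1.3). For the modified walks, (5.6) remains true, and (5.5) holds on the event $\{\max_k|\xi_k|\le r\}$. Steps (II) and (III) thus give $\pi_{\rm b}\ge n^{-\beta'/2}/C$ for $t\le t_0(\beta')$ and any $\beta'>\gamma$, as well as
$$\mathbf M_n\big(S_n\le(d/2-\varepsilon)\ln n,\ \max_k|\xi_k|\le r\big)\to0.\tag{5.13}$$

Now let $x_i^2/2\le n\le x_i^2$, and consider the unmodified forward walk started from a large constant. With probability at least $n^{-p/2}/C$, its first step equals $x_i$ and is survived. By Lemma 2.5(i), $\pi_{\rm f}\ge n^{-p/2}/C$. So (5.6) gives
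$$\mathbf P(I_n\le0)\ge n^{-(p+\gamma+1)/2-o(1)}.$$

Along $n=x_i^2$, the proof of (5.8) therefore applies with $(p+\gamma+1)/2<d/2$ in place of $d/2$. By (5.13), with $\mathbf P^*$-probability tending to one the path has a step larger than $r$. Since $x_{i-1}<r$, this step is at least $x_i=\sqrt n$. $\square$
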